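# Dileptons from π–ρ Interactions out of Equilibrium: the Complete Rate at Order $g_\rho^2$

Claude

*Autonomous unpublished manuscript*

## Abstract

The dilepton rate of a gas of charged pions and neutral ρ mesons is derived through order $g_\rho^2$ without assuming local equilibrium. The occupation numbers may be anisotropic, far from thermal and slowly varying in space-time. The result includes all real and virtual corrections, the pion mass, Bose statistics, the pair momentum and the photon polarization. When it is expressed through the occupation numbers at the point of emission, it contains no pinch term, no damping rate and no first-order gradient term. For classical distributions with independent π and ρ fugacities the mass spectrum reduces to single integrals. The coefficient of the thermal virtual correction to pion annihilation, in units of $(g_\rho^2/4\pi)T^2/m_\rho^2$, is $-4/\pi$ for Boltzmann statistics rather than the earlier $-7/\pi$, and $-2\pi/3$ for Bose statistics.

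## 1 Introduction

Lepton pairs leave a nuclear collision without rescattering and so record its whole history. Much of the excess observed at low masses [1] is attributed to the hadronic stage [2]. That stage expands rapidly: momentum distributions become anisotropic and particle numbers fall out of chemical equilibrium. Emission rates are therefore needed for non-thermal states.

Baier, Dirks and Redlich (BDR) [3] computed the rate from π–ρ interactions at two loops. They took massless pions, Boltzmann statistics and ρ mesons at rest, and estimated the virtual correction for pairs at rest. Out of chemical equilibrium they met a pinch singularity. Regularizing it with a damping rate [4], they obtained a negative term independent of the coupling. They later observed that virtual photon production requires the time dependence of the distributions to be included [5].

In equilibrium, complete next-to-leading order (NLO) rates are now known for the quark-gluon plasma [6]. Jackson and Laine [7] gave an algorithm for general masses, which assumes thermal and chemical equilibrium. Away from equilibrium, modified distributions have been inserted into leading-order rates and into meson self-energies or density expansions [8], and the singularities of the two-loop partonic rate have been analysed [9]. A recent review notes that NLO emission rates exist only in local equilibrium [10].

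We use two known ideas. Pinch terms are secular terms, which describe the evolution of the occupation numbers [11]. The Wigner function of a weakly damped particle is the sum of a pole and a principal-value background. This is the extended quasiparticle form [12], which Morozov and Röpke applied to radiation from QED plasmas [13].

In this paper we obtain from them the full $O(g_\rho^2)$ rate of the π–ρ model, virtual corrections included. To our knowledge it is the first complete NLO dilepton rate for general non-equilibrium distributions. Sect. 2 derives it. Sect. 3 evaluates it for isotropic media and identifies the pinch term of BDR. Sect. 4 treats soft dileptons.

## 2 Dilepton production in a non-equilibrium π–ρ gas

We use the model of [3], keeping a pion mass $0<m<m_\rho/2$. With $g\equiv g_\rho$ and metric $\eta=(+,-,-,-)$,

$$
L=|(\partial_\mu-ieA_\mu-ig\rho_\mu)\Phi|^2-m^2|\Phi|^2-\tfrac14\rho_{\mu\nu}\rho^{\mu\nu}+\tfrac12m_\rho^2\rho_\mu\rho^\mu . \tag{2.1}
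$$

Let $W^{\mu\nu}$ be the symmetric part of the Wigner transform

$$
\int d^4r\,e^{iq\cdot r}\,\langle J^\nu(X-r/2)\,J^\mu(X+r/2)\rangle ,\qquad q^2=M^2>0,\quad q_0>0 .
$$

The spin-summed lepton tensor is symmetric, so $W^{\mu\nu}$ determines both the yield and the angular distribution. For massless leptons

$$
\frac{dN}{d^4X\,d^4q}=-\frac{\alpha^2}{6\pi^3M^2}\,W^\mu{}_\mu(X,q). \tag{2.2}
$$

We work in closed-time-path perturbation theory under three assumptions.

1. The medium is invariant under charge conjugation. The ρ may be tensor polarized but has no vector polarization.
2. The medium is in the kinetic regime. A gradient $\partial=\partial/\partial X$ counts as $O(g^2)$ or smaller. The Wigner functions have expansions in $g^2$ as distributions in momentum, with smooth and rapidly decreasing occupation numbers.
3. Higher correlations are those generated by the vertices.

Closeness to equilibrium is not assumed. We exclude the threshold masses $M=2m,\ m_\rho,\ m_\rho\pm2m$. All simple poles are principal values, and ${\rm Pf}\,x^{-2}\equiv{\rm Re}\,(x+i0)^{-2}$. Diagrams that fall apart on cutting one ρ line are added in sect. 2.2.3.

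### 2.1 Born rate and the pion Wigner function

Put $\Delta(p)=p^2-m^2$ and $P_{\alpha\beta}=-\eta_{\alpha\beta}+k_\alpha k_\beta/m_\rho^2$. At zeroth order the pion and ρ Wigner functions are

$$
G_0^<=2\pi\delta(\Delta)\,[f+\theta(-p_0)],\qquad
D^<_{\alpha\beta}=2\pi\delta(k^2-m_\rho^2)\,[F_{\alpha\beta}+\theta(-k_0)P_{\alpha\beta}]. \tag{2.3}
$$

Here $f(X,p)$ and $F_{\alpha\beta}(X,k)$ are extended as even functions of the four-momentum. The matrix $F$ is real, symmetric and transverse. For unpolarized mesons $F=f_\rho P$.

With $p_1+p_2=q$ and $v=p_1-p_2$, the Born term is

$$
W_0^{\mu\nu}=\int d\Phi\,f(p_1)f(p_2)\,v^\mu v^\nu ,\qquad d\Phi=\frac{d^4p_1}{(2\pi)^2}\,\delta(\Delta(p_1))\,\delta(\Delta(p_2)). \tag{2.4}
$$

At the next order we need $G^<$ through $O(g^2)$. The Wigner transform of the Kadanoff–Baym equation $G_R^{-1}G^<=\Sigma^<G_A$ is

$$
(\Delta+ip\cdot\partial-\Sigma_R)\,G^<=\Sigma^<G_A+O(g^2\partial,\partial^2). \tag{2.5}
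$$

The one-loop self-energies obey $\Sigma^>-\Sigma^<=-2\,{\rm Im}\,\Sigma_R$, and

$$
\Sigma^<(p)=g^2\!\int\!\frac{d^4k}{(2\pi)^4}\,(2p-k)^\alpha(2p-k)^\beta D^<_{\alpha\beta}(k)\,G_0^<(p-k).
$$

Write $\Sigma={\rm Re}\,\Sigma_R$. Since $G^<$ is real, the real part of (2.5) contains no gradient through $O(g^2)$:

$$
\Delta\,G^<=\Sigma\,G_0^<+\Sigma^</\Delta .
$$

We solve this with $\Delta\,\delta'(\Delta)=-\delta(\Delta)$ and $\Delta\,{\rm Pf}\,\Delta^{-2}=1/\Delta$. Two solutions differ by a multiple of $\delta(\Delta)$, which is a change of $f$. Near the positive-energy shell the general solution is therefore

$$
G^<=2\pi\,\delta(\Delta-\Sigma)\,f+\Sigma^<\,{\rm Pf}\frac1{\Delta^2}. \tag{2.6}
$$

Away from the shell only the second term remains. This is the form of [12].

Equation (2.6) defines $f$ through $O(g^2)$ as the occupation of the shifted mass shell at $X$. How $f$ is continued off that shell is immaterial. In equilibrium, expanding $G^<=-2n(p_0)\,{\rm Im}\,G_R$ gives (2.6) with $f$ equal to the Bose function $n(p_0)$.

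The imaginary part of (2.5) is the Boltzmann equation

$$
2p\cdot\partial f=\Sigma^<(1+f)-\Sigma^>f . \tag{2.7}
$$

Its right-hand side is the coefficient of the pinch term of [3]. If $f$ is held constant while this side is nonzero, (2.5) has no solution at this order. Once $f$ evolves, the collision term is balanced by the gradient and does not enter (2.6). Appendix B confirms (2.6) and (2.7) by an explicit time-dependent solution.

### 2.2 Two-loop contributions

Our main result is

$$
W^{\mu\nu}=W_2^{\mu\nu}+W_3^{\mu\nu}+O(g^4,\,g^2\partial,\,\partial^2), \tag{2.8}
$$

with

$$
W_2^{\mu\nu}=\int\!\frac{d^4p_1}{(2\pi)^2}\,\prod_{i=1,2}\Big[\delta\big(\Delta(p_i)-\Sigma(p_i)\big)f(p_i)\Big]\,\Gamma^\mu\Gamma^\nu , \tag{2.9}
$$

$$
W_3^{\mu\nu}=g^2\!\int\!\frac{d^4p_1\,d^4p_2}{(2\pi)^8}\,G_0^<(p_1)\,G_0^<(p_2)\,D^<_{\alpha\beta}(k)\;{\rm Pf}\,\big[A^{\mu\alpha}A^{\nu\beta}\big]. \tag{2.10}
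$$

In (2.9), $p_2=q-p_1$ and both energies are positive. In (2.10), $k=q-p_1-p_2$ and the energies take both signs. All occupation numbers are taken at $X$. The functions $A$, $\Sigma$ and $\Gamma$ are given in (2.12) and (2.15)–(2.17).

To derive (2.8), we split the correlator into the one-loop diagram with full propagators and the two-loop skeletons. In a skeleton, a ρ either joins the two pion lines or ends on a $\gamma\rho\pi\pi$ contact vertex.

The one-loop diagram is a product of two propagators between the same points. Its Wigner transform is thus a convolution at one value of $X$. Gradients enter only through the derivative vertices, which replace $v^\mu v^\nu$ by $(v+i\delta/2)^\mu(v-i\delta/2)^\nu$. Here $\delta$ is the difference of the $X$-derivatives acting on the two lines. The term linear in $\delta$ is antisymmetric and drops out, so

$$
W^{\mu\nu}_{\rm 1\,loop}=\int\!\frac{d^4p_1}{(2\pi)^4}\,v^\mu v^\nu\,G^<(p_1)\,G^<(p_2)+O(\partial^2). \tag{2.11}
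$$

The skeletons are already of order $g^2$ and contain no ill-defined products (Appendix A). They may therefore be evaluated with the zeroth-order propagators at $X$. We put the two currents on opposite branches of the contour and sum over the branches of the internal vertices. In each term either three or two lines connect the branches.

#### 2.2.1 Real ρ⁰ processes

The tree amplitude for $\pi^+(p_1)\pi^-(p_2)\rho(k)\to\gamma^*$ is $gA^{\mu\alpha}$, with

$$
A^{\mu\alpha}=2\eta^{\mu\alpha}-\frac{(q-2p_2)^\mu(2p_1+k)^\alpha}{t_1}-\frac{(q-2p_1)^\mu(2p_2+k)^\alpha}{t_2},\qquad t_i=\Delta(p_i+k). \tag{2.12}
$$

It satisfies $q_\mu A^{\mu\alpha}=A^{\mu\alpha}k_\alpha=0$.

Insert the second term of (2.6) into one line of (2.11). This gives the square of the corresponding pole term in (2.12), with ${\rm Pf}\,t_i^{-2}$.

The skeletons with three connecting lines give all the other products. In them each $1/t_i$ is a time-ordered propagator, $1/t_i-i\pi(1+2f)\delta(t_i)$, or its conjugate. Terms with one δ-function are imaginary and cancel in the symmetric part. The term with two vanishes, because $t_1=t_2=0$ is kinematically impossible (Appendix A). The sum is (2.10). It covers $\pi\pi\to\rho\gamma^*$, $\pi\rho\to\pi\gamma^*$, $\rho\to\pi\pi\gamma^*$ and $\pi\pi\rho\to\gamma^*$.

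For the trace we define

$$
\begin{gathered}
Q=M^2-4m^2,\qquad R=m_\rho^2-4m^2,\qquad S=Q+m_\rho^2,\\
U=Q+2m_\rho^2,\qquad Y=R+2M^2 .
\end{gathered} \tag{2.13}
$$

For unpolarized mesons, $-W_{3\,\mu}^{\mu}$ then involves (Appendix C)

$$
\Theta=A^{\mu\alpha}A_{\mu\alpha}=8-4S\Big(\frac1{t_1}+\frac1{t_2}\Big)+QR\Big(\frac1{t_1^2}+\frac1{t_2^2}\Big)+\frac{2UY}{t_1t_2}. \tag{2.14}
$$

At $m=0$, $\Theta/4$ is the squared matrix element in eq. (2.12) of [3].

#### 2.2.2 Virtual ρ⁰ processes

The two pole terms in (2.11) give (2.9) with $\Gamma=v$. Both energies are positive because $q$ is timelike with $q_0>0$. The skeletons with two connecting lines add the time-ordered one-loop vertex on one side and its conjugate on the other. Only its real part contributes to the symmetric tensor. This completes the derivation of (2.8).

The real parts of the self-energy and of the vertex contain at most one occupation number (Appendix C). Define

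$$
\int_l\equiv\int\frac{d^4l}{(2\pi)^3}\,\delta(l^2-m^2)f(l),\qquad \int_k\equiv\int\frac{d^4k}{(2\pi)^3}\,\delta(k^2-m_\rho^2).
$$

With on-shell renormalization, and up to terms of order $\Delta^2$ that do not affect (2.9),

$$
\Sigma(p)=-g^2\!\int_l\frac{(p+l)^2}{(p-l)^2-m_\rho^2}+g^2\!\int_kF_{\alpha\beta}\Big[\frac{4p^\alpha p^\beta}{(p-k)^2-m^2}-\eta^{\alpha\beta}\Big]. \tag{2.15}
$$

The vertex is $\Gamma^\mu=[1+g^2\varphi(M^2)]\,v^\mu+\Lambda^\mu$. Its medium part is

$$
\begin{aligned}
\frac{\Lambda^\mu}{g^2}={}&\int_l\frac1{(p_1-l)^2-m_\rho^2}\Big[\frac{(p_1+l)\cdot(p_2+q-l)\,(2l-q)^\mu}{M^2-2q\cdot l}+2(p_1+l)^\mu\Big]\\
&-\int_k\frac{2F_{\alpha\beta}\,p_1^\alpha}{m_\rho^2-2p_1\cdot k}\Big[\frac{p_2^\beta\,(v-2k)^\mu}{m_\rho^2+2p_2\cdot k}+2\eta^{\beta\mu}\Big]-(p_1\leftrightarrow p_2).
\end{aligned} \tag{2.16}
$$

Its vacuum part is the one-loop form factor (cf. [14]),

$$
\varphi(M^2)=\frac{M^2}{\pi}\int_{4m^2}^\infty\frac{ds\;\chi(s)}{s(s-M^2)},\qquad
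\chi(M^2)=\frac{Y}{8\pi M\sqrt Q}\Big[\frac{U}{2Q}\ln\Big(1+\frac Q{m_\rho^2}\Big)-1\Big]. \tag{2.17}
$$

Contracting (2.16) with $q$ gives $q\cdot\Lambda=\Sigma(p_2)-\Sigma(p_1)$. On the shifted shells $q\cdot v=\Sigma(p_1)-\Sigma(p_2)$. Hence $q\cdot\Gamma=0$, and the current is conserved for every $f$ and $F$.

For unpolarized mesons the trace needs only a few scalar integrals. Let $k=p_1-l_1=l_2-p_2$, $L_0=k^2-m_\rho^2$ and $L_i=l_i^2-m^2$. Let $\langle\cdots\rangle$ be the loop integral $\int d^4k/(2\pi)^4$ in which each line in turn is put on shell. That is, $1/L_j$ is replaced by $2\pi\delta(L_j)$ times the occupation number, and the results are summed. Set

$$
C=\Big\langle\frac1{L_0L_1L_2}\Big\rangle,\quad b=\Big\langle\frac1{L_1L_2}\Big\rangle,\quad B_i=\Big\langle\frac1{L_0L_i}\Big\rangle,\quad I_\pi=\int_l1,\quad I=I_\pi+2\int_kf_\rho .
$$

Appendix C shows that

$$
\begin{aligned}
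-W_{2\,\mu}^\mu={}&\int d\Phi\,f(p_1)f(p_2)\Big\{Q(1+2g^2\varphi)+g^2\big[2UYC+4Yb-4S(B_1+B_2)-4I\big]\Big\}\\
&+g^2Q\sum_{i=1,2}\frac{\partial}{\partial m_i^2}\int d\Phi\,f(p_1)f(p_2)\,(I+RB_i).
\end{aligned} \tag{2.18}
$$

The derivative acts on the mass in $\delta(p_i^2-m_i^2)$ and is taken at $m_i=m$.

#### 2.2.3 Mixing of the photon with the ρ

A current $J$ produces the field $\rho=gJ/(M^2-m_\rho^2)$, which induces the current $g\Pi\rho$. The medium part of the real one-loop polarization is

$$
\Pi^{\mu\nu}=2\int_l\Big[\eta^{\mu\nu}-\frac{(2l-q)^\mu(2l-q)^\nu}{M^2-2q\cdot l}\Big], \tag{2.19}
$$

and its vacuum part is standard [15]. The ρ-reducible diagrams therefore add

$$
W_{\rm red}^{\mu\nu}=\frac{g^2}{M^2-m_\rho^2}\big(\Pi^\mu{}_\lambda W_0^{\lambda\nu}+\Pi^\nu{}_\lambda W_0^{\lambda\mu}\big). \tag{2.20}
$$

The absorptive part of $\Pi$ contributes only to the antisymmetric tensor. With vector dominance [15], the whole sum $W_2+W_3+W_{\rm red}$ is multiplied by $m_\rho^4/(M^2-m_\rho^2)^2$. Below we discuss the irreducible part (2.8).

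Viscous corrections follow by inserting the perturbed $f$ and $F$ into these formulas. There are no further terms of first order in gradients at this accuracy.

## 3 Isotropic media and chemical non-equilibrium

We now take unpolarized mesons. The angular integral in (2.18) is elementary in two cases:

- (a) $f=z_\pi e^{-p_0/T}$, at any $\vec q$;
- (b) any isotropic $f(p_0)$, including the Bose function, at $\vec q=0$.

Appendix D gives

$$
-W_{2\,\mu}^\mu=\frac{\sqrt Q}{8\pi M}\,f(p_1)f(p_2)\Big[Q(1+2g^2\varphi)+g^2\!\int_lV_\pi+g^2\!\int_kf_\rho V_\rho\Big]. \tag{3.1}
$$

The product $f(p_1)f(p_2)$ is $z_\pi^2e^{-q_0/T}$ in case (a) and $f(M/2)^2$ in case (b). The kernels are

$$
\begin{aligned}
V_\pi&=-6+\frac{8Y}{M^2-2Mx}+\Big(\frac{4UY}{M^2-2Mx}-8S\Big)\ell-\frac{2R\,\nu}{a^2-Q\kappa^2},\\
V_\rho&=-12+\Big(\frac{2UY}{Mx}-8S\Big)\ell-\frac{2R\,\nu}{a^2-Q\kappa^2},\\
\ell&=\frac1{2\sqrt Q\,\kappa}\ln\left|\frac{a+\sqrt Q\,\kappa}{a-\sqrt Q\,\kappa}\right|,\qquad \nu=a+Q\Big(1-\frac xM\Big).
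\end{aligned} \tag{3.2}
$$

Here $x$ is the signed energy of the medium particle $j=\pi,\rho$ in the rest frame of $q$, and $\kappa=(x^2-m_j^2)^{1/2}$ with $m_\pi=m$. For the pion $a=2m^2-m_\rho^2-Mx$, and for the ρ, $a=m_\rho^2-Mx$.

In case (b) the real part is a double integral with exact statistics:

$$
-W_{3\,\mu}^\mu=\frac{g^2}{32\pi^3}\int dE_1dE_2\;N(E_1)N(E_2)N_\rho(M-E_1-E_2)\,{\rm Pf}\,\Theta . \tag{3.3}
$$

Here $N(E)=f(|E|)+\theta(-E)$, likewise for $N_\rho$, and $t_{1,2}=M^2-2ME_{2,1}$. The domain is $|E_i|\ge m$ together with the triangle inequality for the three on-shell momenta.

Next take $f=z_\pi e^{-p_0/T}$ and $f_\rho=z_\rho e^{-k_0/T}$, and drop stimulated emission. The fugacities are arbitrary, and neither the ρ nor the pair is kept at rest. Put ${\cal K}(s)=K_1(\sqrt s/T)/\sqrt s$. For $M<m_\rho$,

$$
\begin{aligned}
\frac{dN}{d^4X\,dM^2}=\frac{\alpha^2T}{384\pi^5M^2}\Big\{&16\pi^2z_\pi^2\,Q^{3/2}(1+2g^2\varphi)K_1(M/T)\\
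&+g^2z_\pi^2\int_{(m_\rho+M)^2}^\infty ds\,{\cal K}H+g^2z_\rho\,{\cal K}(m_\rho^2)\int_{4m^2}^{(m_\rho-M)^2}ds\,H\\
&+2g^2z_\pi z_\rho\int_{(m_\rho+m)^2}^\infty ds\,{\cal K}\tilde H\\
&+2g^2z_\pi^2\sqrt Q\sum_{j=\pi,\rho}z_j\int_{(M+m_j)^2}^\infty ds\,{\cal K}\,\kappa\,\big[V_j(x)+V_j(-x)\big]\Big\}.
\end{aligned} \tag{3.4}
$$

In the last line $x=(s-M^2-m_j^2)/2M$. The first and last lines are absent for $M<2m$. The decay term is absent for $M>m_\rho-2m$.

With $\sigma=M^2+m_\rho^2-s$ and $w=[(1-4m^2/s)(\sigma^2-4M^2m_\rho^2)]^{1/2}$,

$$
H=8w+\frac{8QR\,w}{\sigma^2-w^2}+\Big(\frac{4UY}{\sigma}-8S\Big)\ln\frac{\sigma+w}{\sigma-w}. \tag{3.5}
$$

With $\tau=s-m^2$ and $t_\pm$ from (D.2),

$$
\tilde H=(t_+-t_-)\Big[8-\frac{4S}\tau+\frac{QR}{\tau^2}+\frac{QR}{t_+t_-}\Big]+\Big(\frac{2UY}\tau-4S\Big)\ln\left|\frac{t_+}{t_-}\right| . \tag{3.6}
$$

For $M>2m$, both $\tilde H$ and $V_\pi(-x)$ have poles in $s$. Appendix D shows that they lie at the same points. For $M^2>2m^2+mm_\rho$ their residues cancel exactly when $z_\rho=z_\pi^2$, the condition for equilibrium of $\rho\leftrightarrow\pi\pi$. This checks the relative sign and normalization of the real and virtual terms. Any remaining pole is a finite principal value.

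We can now identify the additional term of BDR. Their prescription adds to $G^<$

$$
\frac{\Sigma^<(1+f)-\Sigma^>f}{\Delta^2+(p_0\gamma)^2}\;\longrightarrow\;2\pi\delta(\Delta)\,(f_*-f),\qquad f_*=\frac{\Sigma^<}{\Sigma^>-\Sigma^<}, \tag{3.7}
$$

at weak coupling, where $2p_0\gamma=\Sigma^>-\Sigma^<$. By (2.7), $f_*$ is the value toward which $f$ relaxes. The term thus replaces the actual occupation by the relaxed one, in line with the general analysis of [11].

In the dilute limit $f_*=(z_\rho/z_\pi)e^{-p_0/T}$. With the momentum-dependent $\gamma$, (3.7) then multiplies the Born rate by $1+2(z_\rho/z_\pi^2-1)$. For the choice $z_\pi=z_\rho=1+\delta\lambda$ of [3], this factor is $1-2\delta\lambda$ and removes the whole linear enhancement of the Born rate. Eq. (3.5) of [3] is an estimate of this negative term with constant $p_0\gamma$. It is absent when $z_\pi$ is the fugacity at the time of emission, and the annihilation rate then grows as $z_\pi^2$.

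## 4 Soft dileptons and the low-temperature limit

Let $m_\rho$ be large compared with $M$ and with all pion energies, and neglect the ρ population. The pion distribution may be anisotropic. Replacing the ρ denominators in (2.15) and (2.16) by $-m_\rho^2$ gives

$$
\Sigma=\frac{g^2I_\pi}{m_\rho^2}\,(\Delta+2m^2),\qquad
\Lambda^\mu=-\frac{g^2}{m_\rho^2}\Big(\frac12\Pi^{\mu\nu}v_\nu+I_\pi v^\mu\Big). \tag{4.1}
$$

For the second formula we used that the antisymmetrized scalar product in (2.16) equals $-v\cdot(2l-q)$.

Each pole in (2.9) has residue $1+g^2I_\pi/m_\rho^2$, and these factors cancel the term $I_\pi v^\mu$. Two medium effects remain. One is the mass shift $\delta m^2=2g^2I_\pi m^2/m_\rho^2$. The other is

$$
\delta W_2^{\mu\nu}=-\frac{g^2}{2m_\rho^2}\big(\Pi^\mu{}_\lambda W_0^{\lambda\nu}+\Pi^\nu{}_\lambda W_0^{\lambda\mu}\big). \tag{4.2}
$$

This is half of the medium part of (2.20), which provides a second check. At low energy the P-wave $\pi^+\pi^-$ amplitude from $t$-channel ρ exchange is half that from the $s$-channel.

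Now let $m\to0$ and $T\ll M$. Then $\Pi^{\mu\nu}v_\nu\to2I_\pi v^\mu$, so the relative correction is $-2g^2I_\pi/m_\rho^2$. The same value holds for every ratio $M/m_\rho$ at leading order in $T$. Indeed, for $m=0$ and $x\to0$, (3.2) gives

$$
V_\pi\to-6+\frac{8Y}{M^2}-\frac{4UY/M^2-8S}{m_\rho^2}-\frac{2(M^2-m_\rho^2)}{m_\rho^2}=-\frac{2M^2}{m_\rho^2}.
$$

In equilibrium $I_\pi=T^2/12$ for Bose statistics and $T^2/2\pi^2$ for Boltzmann statistics. The medium therefore multiplies the annihilation rate by

$$
1-c\,\frac{g^2}{4\pi}\frac{T^2}{m_\rho^2},\qquad c_{\rm Bose}=\frac{2\pi}3,\qquad c_{\rm Boltzmann}=\frac4\pi . \tag{4.3}
$$

BDR found $c=7/\pi$ with Boltzmann statistics (eq. (2.19) of [3]). The vertex diagrams contribute $8/\pi$ in both calculations. The difference lies in the self-energy, which contributes $-4/\pi$ by (4.1), whereas their eq. (2.18) corresponds to $-1/\pi$. Our value is tied to the vertex by the Ward identity of sect. 2.2.2.

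## 5 Summary

Equations (2.8)–(2.10) and (2.20) give the complete $O(g_\rho^2)$ dilepton tensor of the π–ρ model in the kinetic regime. The rate depends only on the occupation numbers at the point of emission. The pinch term belongs to their evolution and does not contribute separately. We have reduced the spectrum with independent fugacities to single integrals and corrected the thermal virtual term.

The result is perturbative. The physical coupling is large, and we have not estimated the $O(g_\rho^4)$ terms. The ρ peak and the thresholds need resummation, and a comparison with data needs further hadrons and an expansion model. The occupation numbers are an input, since we have derived their kinetic equation only at leading order. Massless gauge bosons bring collinear singularities [9], which are not treated here.

## Appendix A: Products of propagators

The vertex skeleton has pion momenta $p_1$, $p_2=q-p_1$, $l_1$, $l_2=q-l_1$ and ρ momentum $k=p_1-l_1$. Every other diagram involves a subset of these five denominators, possibly raised to a power.

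*The five lines cannot all be on shell.* Two on-shell pion momenta with sum $q$ both have positive energy. If this holds for both pairs, then $k^2=(p_1-l_1)^2\le0$.

*The products are well defined.* Products of δ-functions, principal values and their derivatives exist when the vanishing denominators have linearly independent gradients in $(p_1,l_1)$. A linear dependence would read

$$
\alpha_1p_1-\alpha_2p_2+\alpha_0k=0,\qquad \alpha_3l_1-\alpha_4l_2-\alpha_0k=0,
$$

with $\alpha_j=0$ for lines off shell.

If $\alpha_0=0$, the two pions of a pair are parallel and $M=2m$. If $\alpha_0\ne0$, the ρ is on shell, so one of the equations contains only one pion. By symmetry take $l_1\parallel k$. Then $p_1^2=(m_\rho\pm m)^2\neq m^2$, so $\alpha_1=0$ and $p_2\parallel k$. From $q=p_2+k+l_1$ we get $M=|m_\rho\pm m\pm m|$. These are exactly the excluded masses.

## Appendix B: Explicit solution in a homogeneous medium

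Start from a free state with arbitrary occupation $f_{\rm in}(\vec p)$ and switch on the coupling as $ge^{\epsilon t}$. At order $g^2$,

$$
\delta G^<=G_R\Sigma^<G_A+G_R\Sigma_RG_0^<+G_0^<\Sigma_AG_A .
$$

At the two derivative vertices the external frequency differs from its central value by $\pm i\epsilon$. The ρ propagator is symmetric, so this changes the self-energies only by $O(\epsilon^2)$.

Let $E=(\vec p^{\,2}+m^2)^{1/2}$. The Wigner transform of the first term is

$$
\frac{e^{2\epsilon t}\,\Sigma^<(p)}{|(p_0+i\epsilon)^2-E^2|^2}=e^{2\epsilon t}\,\Sigma^<\Big[\frac{\pi\delta(\Delta)}{2\epsilon E}+{\rm Pf}\frac1{\Delta^2}+O(\epsilon)\Big]. \tag{B.1}
$$

For the other two terms put $h(\omega)=\Sigma_R(\omega,\vec p)/\omega$ and let $r_0$ be the relative time. Their positive-frequency part is $e^{2\epsilon t}f_{\rm in}e^{-iEr_0}/2E$ times

$$
\frac{e^{\epsilon r_0}h(E+i\epsilon)-e^{-\epsilon r_0}h(E+i\epsilon)^*}{4i\epsilon}
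=\frac{{\rm Im}\,h}{2\epsilon}-\frac{ir_0}2\,{\rm Re}\,h+\frac12\,{\rm Re}\,h'+O(\epsilon). \tag{B.2}
$$

The two finite terms are the energy shift and the residue of $\delta(\Delta-\Sigma)$. The $1/\epsilon$ terms of (B.1) and (B.2) combine into

$$
f(t)=f_{\rm in}+\int_{-\infty}^tdt'\,e^{2\epsilon t'}\,\frac{\Sigma^<(1+f_{\rm in})-\Sigma^>f_{\rm in}}{2E}.
$$

This solves (2.7) to this order. In terms of $f(t)$, the limit $\epsilon\to0$ exists and equals (2.6), with no finite remainder.

## Appendix C: One-loop functions and traces

The time-ordered propagators are

$$
G=\frac{i}{l^2-m^2+i0}+2\pi\delta(l^2-m^2)f,\qquad D_{\alpha\beta}=\frac{iP_{\alpha\beta}}{k^2-m_\rho^2+i0}+2\pi\delta(k^2-m_\rho^2)F_{\alpha\beta}.
$$

With loop measure $d^4k/(2\pi)^4$, the self-energy and the vertex correction are the real parts of

$$
-ig^2\!\int(2p-k)^\alpha(2p-k)^\beta D_{\alpha\beta}\,G(p-k)-g^2\!\int D^\alpha{}_\alpha
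$$

and

$$
\begin{aligned}
g^2\!\int D_{\alpha\beta}\Big\{&(p_1+l_1)^\alpha(p_2+l_2)^\beta(l_1-l_2)^\mu G(l_1)G(l_2)\\
&+2i\eta^{\beta\mu}\big[(p_1+l_1)^\alpha G(l_1)-(p_2+l_2)^\alpha G(l_2)\big]\Big\}.
\end{aligned}
$$

By Appendix A, the three lines of the triangle are never on shell together. Terms with two occupation numbers are therefore imaginary, and the term with three vanishes. The terms with one give (2.15) and (2.16). When an internal pion is on shell, the $k_\alpha k_\beta$ part of $P$ produces factors $(p+l)\cdot(p-l)=\Delta(p)$. It vanishes in the vertex and is $O(\Delta^2)$ in $\Sigma$.

The vacuum vertex has only the two-pion cut. It grows logarithmically and is normalized at $q^2=0$ by charge conservation, which gives the dispersion relation in (2.17). Unitarity gives

$$
\chi=\frac{\sqrt Q}{32\pi M}\int_{-1}^1dz\,z\,\Big(\frac{Y}{m_\rho^2+Q(1-z)/2}-1\Big),
$$

where the bracket is the exchange amplitude $(s-u)/(m_\rho^2-t)$. The integral is the expression in (2.17).

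**Real trace.** Let $a_1=q-2p_2$, $b_1=2p_1+k$, and define $a_2,b_2$ by $1\leftrightarrow2$. Then

$$
\begin{gathered}
a_i^2=2t_i-Q,\qquad b_i^2=2t_i-R,\qquad a_1\cdot b_1=-S+\tfrac52t_1+\tfrac12t_2,\\
a_1\cdot a_2=U-t_1-t_2,\qquad b_1\cdot b_2=Y-t_1-t_2 .
\end{gathered}
$$

Squaring (2.12) gives (2.14).

**Virtual trace.** For $F=f_\rho P$, the $k_\alpha k_\beta$ part adds $-c'\Delta+O(\Delta^2)$ to $\Sigma$ and $c'v$ to $\Lambda$, where $c'=g^2\int_kf_\rho/m_\rho^2$. These cancel in (2.9), so we use $-\eta_{\alpha\beta}$ throughout. Then

$$
\Sigma(p_i)=g^2\big[I+(R-2\Delta)B_i\big].
$$

With $L=L_1+L_2$ and on-shell $p_i$,

$$
\begin{gathered}
(p_1+l_1)\cdot(p_2+l_2)=Y+L_0-L,\qquad v\cdot(l_1-l_2)=-(U+2L_0-L),\\
v\cdot(p_1+l_1)=-v\cdot(p_2+l_2)=-(S+L_0-L/2).
\end{gathered}
$$

Therefore

$$
\frac{v\cdot\Lambda}{g^2}=\Big\langle\frac{-UY-(U+2Y)L_0-2L_0^2+(M^2+m_\rho^2+L_0)L}{L_0L_1L_2}\Big\rangle .
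$$

Also $2L_0=L-U-v\cdot(l_1-l_2)$. The last term is odd under $l_1\leftrightarrow l_2$, so $\langle L_0/L_1L_2\rangle=I_\pi-Ub/2$. It follows that

$$
v\cdot\Lambda=g^2\big[-UYC-2Yb+(M^2+m_\rho^2)(B_1+B_2)\big].
$$

Finally insert

$$
\delta(\Delta-\Sigma)=(1-2g^2B_i)\,\delta(\Delta)-g^2(I+RB_i)\,\delta'(\Delta),\qquad -v^2=Q-2\Delta(p_1)-2\Delta(p_2)
$$

into (2.9). Using $M^2+m_\rho^2+Q+R=2S$ gives (2.18).

## Appendix D: Kinematic integrals

**Virtual terms.** In cases (a) and (b), $f(p_1)f(p_2)$ is independent of the direction of $\vec p_1$ in the rest frame of $q$. It is also stationary under changes of $m_i^2$. In that frame $\int d\Phi=|\vec p_1|/4\pi M$ and $|\vec p_1|=\sqrt Q/2$.

The denominator in $B_1$ is $a+\sqrt Q\,\kappa\cos\theta$, and the average of its inverse is $\ell$. In $b$ and $C$, an on-shell pion leaves a factor $1/(M^2-2Mx)$, once for each pion line. An on-shell ρ leaves $1/L_1L_2=(1/L_1-1/L_2)/2Mx$, which is equivalent to $1/(MxL_1)$.

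Under a change of $m_1^2$,

$$
\frac{\partial p_1^0}{\partial m_1^2}=\frac1{2M},\qquad \frac{\partial|\vec p_1|}{\partial m_1^2}=-\frac1{2\sqrt Q},\qquad
\frac{\partial(a\pm\sqrt Q\,\kappa)}{\partial m_1^2}=1-\frac xM\mp\frac\kappa{\sqrt Q}.
$$

Relative to $\sqrt Q/8\pi M$, the second line of (2.18) thus supplies $-2I$ and the terms $-2R\nu/(a^2-Q\kappa^2)$. This gives (3.1) and (3.2).

**Real terms.** At $\vec q=0$, the ρ mass shell fixes the angle between $\vec p_1$ and $\vec p_2$, which gives (3.3).

For the spectrum, let $\lambda(a,b,c)=(a-b-c)^2-4bc$. Any two on-shell momenta with $s=(p+p')^2$ satisfy

$$
\int\frac{d^3p\,d^3p'\;e^{-(E+E')/T}}{(2\pi)^6\,4EE'}\,h(s)=\frac{T}{64\pi^4}\int ds\,{\cal K}(s)\,\lambda^{1/2}(s,p^2,p'^2)\,h(s). \tag{D.1}
$$

Applied to $q$ and the medium particle, this gives the last line of (3.4). Applied to the initial state of a $2\to2$ process, it gives $(T/512\pi^5)\int ds\,{\cal K}\int dt\,\Theta$. The decay gives the same expression with ${\cal K}(m_\rho^2)$ in place of ${\cal K}(s)$.

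For $\pi\pi\to\rho\gamma^*$ and $\rho\to\pi\pi\gamma^*$, we have $s=(p_1+p_2)^2$ and $t_1+t_2=\sigma$. Integrating (2.14) over $t_1$ between $(\sigma\mp w)/2$ gives (3.5).

For $\pi\rho\to\pi\gamma^*$, we have $t_1=\tau$, and $t_2$ runs between

$$
t_\pm=M^2-\frac{(\tau+M^2)(\tau+2m^2-m_\rho^2)}{2s}\pm\frac{\sqrt{\lambda_\rho\,\lambda(s,m^2,M^2)}}{2s},\qquad \lambda_\rho=\lambda(s,m^2,m_\rho^2). \tag{D.2}
$$

Since ${\rm Pf}\int dt_2/t_2^2=1/t_--1/t_+$, this gives (3.6).

**Poles.** Evaluate $a$ and $\nu$ for the pion at $-x$, with $\tau=M^2+2Mx$. Then $\nu=(1-2m^2/M^2)\tau-m_\rho^2$, and

$$
s\,t_+t_-=M^2(a^2-Q\kappa^2)=m^2\tau^2-M^2m_\rho^2(\tau-S),\qquad M^2\nu^2-Q\lambda_\rho=4m^2(a^2-Q\kappa^2).
$$

The pole terms of $2z_\pi z_\rho\tilde H+2z_\pi^3\sqrt Q\,\kappa V_\pi(-x)$ add up to

$$
\frac{4\sqrt Q\,\kappa R\,z_\pi}{M}\;\frac{z_\rho\sqrt{Q\lambda_\rho}-z_\pi^2M\nu}{a^2-Q\kappa^2}.
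$$

The poles lie at $2m^2\tau=M^2m_\rho^2\pm Mm_\rho\sqrt{QR}$, where $M|\nu|=\sqrt{Q\lambda_\rho}$. At the upper pole $\nu>0$. At the lower pole $\nu>0$ if $M^2>2m^2+mm_\rho$. Both residues are then proportional to $z_\rho-z_\pi^2$.
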